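\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\lspan{span}

\begin{document}
\title[Extreme Rays via Product Functionals]{Extreme Rays of Ternary Hankel Spectrahedra via Product Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cone dual to the ternary sums of squares of degree $2d$ consists of positive semidefinite Hankel matrices. For $d\geq 4$, Blekherman and Sinn identified the Zariski closure of its extreme rays with the locus of Hankel matrices of corank at least $4$, proved that this locus is irreducible of codimension $10$, and found its degree. We give a short proof of their theorem that uses neither the structure theory of Gorenstein ideals nor the Cayley-Bacharach Theorem. Irreducibility comes from a bound on the singular locus. It then allows us to check positivity and extremality on two different functionals, each a product of functionals in one variable.
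\end{abstract}

\maketitle

\section*{Introduction}

Among the real ternary forms of degree $2d$, let $P_{2d}$ be the convex cone of nonnegative forms and $\Sigma_{2d}$ the cone of sums of squares. By a theorem of Hilbert \cite{Hil}, these cones differ as soon as $d\geq 3$. The difference can be seen in the extreme rays of the dual cones. Those of $P_{2d}^\vee$ are the point evaluations. The \emph{Hankel spectrahedron} $\Sigma_{2d}^\vee$ has others as well, and these certify that certain nonnegative forms are not sums of squares.

For sextics, the additional rays were described by Blekherman \cite{BleNP}, and his description was used in \cite{BHORS} to find the algebraic boundary of $\Sigma_6$. For all higher degrees, Blekherman and Sinn \cite[Theorem 2.15]{BS} proved the following result, which we reprove here.

\begin{Thm*}[Theorem \ref{Thm:Main}]
Let $d\geq 4$ and $N=\binom{d+2}{2}$. The Hankel matrices of corank at least $4$ form an irreducible variety of codimension $10$ and degree
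\[
\prod_{\alpha=0}^{3}\binom{N+\alpha}{4-\alpha}\Big/\binom{2\alpha+1}{\alpha},
\]
and this variety is the Zariski closure of the union of the extreme rays of $\Sigma_{2d}^\vee$.
\end{Thm*}

The proof in \cite{BS}, the only one known to us, has two substantial parts. The first stratifies the variety by Hilbert functions of Gorenstein ideals. It rests on the Buchsbaum-Eisenbud Structure Theorem \cite{BE}, on Diesel's irreducibility theorem and parametrization of the strata \cite{Die}, and on the smoothness of the strata \cite[Theorem 4.21]{IK}. The second part builds an extreme ray of corank $4$ from a Cayley-Bacharach relation on a carefully chosen subset of a grid, which has to be perturbed for some values of $d$. In later work, Henrion \cite{Hen} constructed exact extreme rays in low degrees by using symmetry. Blekherman, Dunbar, and Sinn \cite{BDS} studied the algebraic condition behind extremality, for functionals that need not be positive, in connection with Pythagoras numbers.

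We replace both parts. In Section \ref{sec:Hankel}, we observe that the variety is smooth at a matrix of corank $4$ unless the four forms in the kernel satisfy a quadratic relation. Such a relation can be written as $f_1f_4=f_2f_3$, so it forces the forms to factor, and one parameter count shows that this is rare. The codimension, the irreducibility, and the degree all follow. The argument also shows that the variety is normal and that the defining minors generate its ideal.

In Section \ref{sec:Rays}, we avoid constructing an extreme ray. A functional spans one if its Hankel matrix is positive semidefinite and the kernel generates a hyperplane in degree $2d$. In corank $4$, the first condition is open in the Euclidean topology and the second in the Zariski topology. On an irreducible variety, it is therefore enough to satisfy them \emph{separately}, provided that the first holds at a smooth point. For the first condition we sum over a full rectangular grid. For the second we write down an indefinite functional whose Hankel matrix, in a suitable basis, is a permutation matrix bordered by four zero rows and columns.

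We keep three things from the earlier work: the extremality criterion with the resulting bound on the corank, the use of the Harris-Tu degree formula, and the idea of moving a positive semidefinite matrix within its rank locus. Beyond textbook algebraic geometry, we rely only on the two facts about symmetric matrices in Theorem \ref{Thm:Classical}, neither of which concerns Hankel matrices.

\section{Hankel Matrices and Quadratic Relations}\label{sec:Hankel}

Throughout, $d\geq 4$ and $S=\C[x,y,z]$. The space $S_m$ of forms of degree $m$ has dimension $N_m=\binom{m+2}{2}$, and we put $N=N_d$. For subspaces $U,V\subset S$, we write $UV$ for the span of all products and $U^2$ for $UU$. A functional $\ell\in S_{2d}^\ast$ defines the symmetric bilinear form
\[
B_\ell\colon S_d\times S_d\to\C,\qquad (f,g)\mapsto \ell(fg),
\]
whose matrix in the monomial basis is the \emph{Hankel matrix} of $\ell$. We denote its kernel by $K_\ell\subset S_d$ and call $\dim K_\ell$ the \emph{corank} of $\ell$. The map $\ell\mapsto B_\ell$ identifies $S_{2d}^\ast$ with a linear space of symmetric $N\times N$ matrices. Let $X_{-k}\subset S_{2d}^\ast$ be the subscheme defined by the $(N-k+1)$-minors. Its points are the functionals of corank at least $k$. Codimensions of sets of functionals refer to $S_{2d}^\ast$ unless we say otherwise, and the degree of a cone is that of the corresponding projective variety.

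\begin{Thm}\label{Thm:Classical}
{\rm (a) (Harris-Tu \cite[Proposition 12(b)]{HT})} The complex symmetric $N\times N$ matrices of corank at least $4$ form an irreducible variety $Y$ of codimension $10$ in the space of symmetric matrices, and
\[
\deg Y=\prod_{\alpha=0}^{3}\binom{N+\alpha}{4-\alpha}\Big/\binom{2\alpha+1}{\alpha}.
\]
{\rm (b) (Kutz \cite{Kut})} Let $I$ be the ideal of $(N-3)$-minors of a symmetric $N\times N$ matrix with entries in a polynomial ring $R$ over $\C$. If $I$ has codimension $10$, then $R/I$ is Cohen-Macaulay.
\end{Thm}

We also use Serre's criterion in the following form, see \cite[Section 18.3]{Eis}: a connected Cohen-Macaulay scheme of finite type over $\C$ whose singular locus has codimension at least $2$ in it is reduced, irreducible, and normal.

The tangent spaces to rank loci are well known, cf.~\cite[Chapter 3]{IK}.

\begin{Lem}\label{Lem:Tangent}
If $\ell$ has corank exactly $k$, then the Zariski tangent space to $X_{-k}$ at $\ell$ is $(K_\ell^2)^\perp$. In particular, every component of $X_{-k}$ through $\ell$ has codimension at least $\dim K_\ell^2$.
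\end{Lem}

\begin{proof}
Choose a basis of $S_d$ in which $B_\ell=\left(\begin{smallmatrix}I_{N-k}&0\\0&0\end{smallmatrix}\right)$. For a symmetric matrix $B$, the $(N-k+1)$-minors of $B_\ell+\epsilon B$ vanish modulo $\epsilon^2$ if and only if the lower right $k\times k$ block of $B$ is zero, that is, $B$ vanishes on $K_\ell\times K_\ell$. For $B=B_{\ell'}$, this says that $\ell'$ vanishes on $K_\ell^2$.
\end{proof}

\subsection{Quadratic Relations}

\begin{Def}
A \emph{quadratic relation} on a subspace $U\subset S_d$ is a non-zero element of the kernel of the multiplication map $\Sym^2U\to S_{2d}$. Its \emph{rank} is its rank as a symmetric tensor. As in Scheiderer \cite{Sch}, we call $U$ \emph{quadratically independent} if it has no quadratic relation.
\end{Def}

\begin{Lem}\label{Lem:Relations}
Let $D$ be the Zariski closure of the set of all $\ell\in S_{2d}^\ast$ such that $K_\ell$ has a quadratic relation of rank at most $4$. Then $D$ has codimension at least $13$.
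\end{Lem}

\begin{proof}
A symmetric tensor of rank $1$ or $2$ is a product of two non-zero vectors, so it is not a relation. A relation of rank $3$ or $4$ can be written as $f_1f_4=f_2f_3$ with $f_1,\dots,f_4\in K_\ell$ non-zero and $f_1$ proportional to neither $f_2$ nor $f_3$. (In rank $3$ we have $f_2=f_3$.) Write the fraction $f_1/f_2=f_3/f_4$ in lowest terms as $u/v$, and let $g$ be the greatest common divisor of $f_1/u$ and $f_3/u$. Then
\[
(f_1,f_2,f_3,f_4)=(gau,\ gav,\ gbu,\ gbv),
\]
where $a,b$ are coprime forms of some degree $i\geq1$ and $u,v$ are coprime forms of some degree $j\geq 1$. Exchanging the two pairs if necessary, we assume $j\leq i$. Put $s=i+j\leq d$.

For fixed $i$ and $j$, the space $W=\lspan(gau,gav,gbu,gbv)$ is determined by a point of $\PP(S_{d-s})\times\Gr(2,S_i)\times\Gr(2,S_j)$. So it depends on at most
\begin{equation}\label{eq:parameters}
(N_{d-s}-1)+(2N_i-4)+(2N_j-4)=N_{d-s}+i^2+j^2+3s-5
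\end{equation}
parameters.

The inclusion $W\subset K_\ell$ means that $\ell$ vanishes on $WS_d=gJ_{d+s}$, where $J$ is the product of the ideals $(a,b)$ and $(u,v)$. The complete intersection $S/(a,b)$ has Hilbert series $(1+t+\dots+t^{i-1})^2/(1-t)$, so its graded pieces have dimension at most $i^2$. Likewise, those of $S/(u,v)$ have dimension at most $j^2$. Since $(a,b)/J$ is generated by two elements as a module over $S/(u,v)$, the graded pieces of $S/J$ have dimension at most $i^2+2j^2$. Hence each $W$ imposes at least
\begin{equation}\label{eq:conditions}
N_{d+s}-i^2-2j^2
\end{equation}
independent linear conditions on $\ell$.

Subtract \eqref{eq:parameters} from \eqref{eq:conditions} and use $N_{d+s}-N_{d-s}=2ds+3s$. The functionals belonging to the pair $(i,j)$ form a set of codimension at least
\[
2i(d-i)+j(2d-3j)+5\ \geq\ 2(d-1)+\frac d2+5\ \geq\ 13,
\]
because $1\leq i\leq d-1$ and $1\leq j\leq d/2$. There are finitely many pairs $(i,j)$.
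\end{proof}

\begin{Prop}\label{Prop:Variety}
The scheme $X_{-4}$ is reduced, irreducible, and normal, of codimension $10$ and of the same degree as $Y$. It is smooth at every $\ell$ of corank $4$ for which $K_\ell$ is quadratically independent.
\end{Prop}

\begin{proof}
As a set, $X_{-4}$ is a linear section of $Y$, so all its components have codimension at most $10$. If $\ell$ has corank $4$ and $K_\ell$ is quadratically independent, then $\dim K_\ell^2=10$. By Lemma \ref{Lem:Tangent} and its proof, $X_{-4}$ is then smooth of codimension $10$ at $\ell$, and $Y$ meets $S_{2d}^\ast$ transversally there. This applies to every point of $X_{-4}$ outside $E=D\cup X_{-5}$.

We claim that $E$ has codimension at least $13$. Let $\ell\notin D$ have corank $k\geq5$, and choose a $5$-dimensional subspace $U\subset K_\ell$. Every pencil of complex symmetric $5\times5$ matrices has a non-zero member of rank at most $4$. As $\ell\notin D$, the space $U$ therefore has at most one quadratic relation up to scaling, and
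\[
\dim K_\ell^2\geq\dim U^2\geq 15-1=14.
\]
By Lemma \ref{Lem:Tangent}, the point $\ell$ lies on a component of $X_{-k}$ of codimension at least $14$. So finitely many such components cover $E\setminus D$, and the claim follows from Lemma \ref{Lem:Relations}.

In particular, $E$ contains no component of $X_{-4}$. Thus $X_{-4}$ has pure codimension $10$, and its singular locus has codimension at least $3$ in it. It is Cohen-Macaulay by Theorem \ref{Thm:Classical}(b), and it is connected because it is a cone. By Serre's criterion, it is reduced, irreducible, and normal. Being a generically transversal linear section of $Y$, it has degree $\deg Y$ by B\'ezout's Theorem.
\end{proof}

\section{Extreme Rays and Product Functionals}\label{sec:Rays}

We regard real functionals as points of $S_{2d}^\ast$. Then $\Sigma_{2d}^\vee$ is the set of real $\ell$ such that $B_\ell$ is positive semidefinite on real forms. We begin with two known facts and include their short proofs. The first is due to Ramana and Goldman \cite{RG} for general spectrahedra and appears in this form in Blekherman \cite{BlePGI}. The second is \cite[Theorem 2.3]{BS}.

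\begin{Prop}\label{Prop:Extreme}
Let $\ell\in\Sigma_{2d}^\vee$ be non-zero.\\
{\rm (a)} The ray $\R_+\ell$ is extreme if and only if $K_\ell S_d$ is a hyperplane in $S_{2d}$.\\
{\rm (b)} If $\R_+\ell$ is extreme, then $\ell$ has corank at least $4$.
\end{Prop}

\begin{proof}
(a) The space $L=(K_\ell S_d)^\perp=\{\ell'\colon K_\ell\subset K_{\ell'}\}$ is defined over $\R$ and contains $\ell$. If $\ell=\ell'+\ell''$ with $\ell',\ell''\in\Sigma_{2d}^\vee$, then semidefiniteness gives $\ell',\ell''\in L$. Conversely, if $\ell'\in L$ is real, then $\ell\pm\epsilon\ell'\in\Sigma_{2d}^\vee$ for small $\epsilon>0$, since $B_\ell$ is positive definite modulo its kernel. So the ray is extreme exactly when $\dim L=1$.

(b) Suppose that $K_\ell$ lies in the span of three independent forms $f_1,f_2,f_3$. The three syzygies $f_if_j-f_jf_i=0$ are independent, so
\[
\dim K_\ell S_d\leq 3N-3=N_{2d}-\binom{d-1}{2}\leq N_{2d}-3.
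\]
By (a), the ray is not extreme.
\end{proof}

For the two examples, we set $z=1$ and identify $S_m$ with the polynomials in $x,y$ of degree at most $m$. The first example is positive semidefinite but not extreme.

\begin{Lem}\label{Lem:Positive}
The functional $\ell_+(f)=\sum_{i=1}^{d-1}\sum_{j=1}^{d}f(i,j)$ lies in $\Sigma_{2d}^\vee$, has corank $4$, and is a smooth point of $X_{-4}$.
\end{Lem}

\begin{proof}
Clearly $B_{\ell_+}$ is positive semidefinite, and its kernel consists of the $f\in S_d$ that vanish on the grid. Divide such an $f$ by $g=\prod_{i=1}^{d-1}(x-i)$ and $h=\prod_{j=1}^d(y-j)$. The remainder has degree less than $d-1$ in $x$ and less than $d$ in $y$, and it vanishes on the grid, so it is zero. Division does not raise the total degree, so $K_{\ell_+}=gS_1\oplus\C h$, which has dimension $4$.

A quadratic relation on this space would be an identity $g^2q+ghl+ch^2=0$ with $q\in S_2$, $l\in S_1$, and $c\in\C$ not all zero. But $g$ is coprime to $h$ and has degree greater than $1$. Divisibility by $g$ gives first $c=0$, then $l=0$, and so $q=0$. Hence $\ell_+$ is a smooth point by Proposition \ref{Prop:Variety}.
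\end{proof}

The second example has the hyperplane property but is indefinite. It is built from formal orthogonal polynomials for a functional on $\C[t]$ whose first two moments vanish. Such polynomials are classical, see Draux \cite{Dra}, but we need none of their theory.

\begin{Lem}\label{Lem:Hyperplane}
There is a functional $\ell_0\in S_{2d}^\ast$ of corank $4$ such that $K_{\ell_0}S_d$ is a hyperplane in $S_{2d}$.
\end{Lem}

\begin{proof}
Define monic polynomials $p_i\in\C[t]$ of degree $i$ by
\[
p_i=t^i\quad(0\leq i\leq3),\qquad p_4=tp_3-p_0,\qquad p_{i+1}=tp_i-p_{i-1}\quad(i\geq4).
\]
Let $\pi$ be the permutation of $\{0,1,2,\dots\}$ that exchanges $0$ and $2$ and fixes everything else. Define a symmetric bilinear form on $\C[t]$ by $\langle p_i,p_j\rangle=\delta_{\pi(i),j}$. By the recurrence, $\langle tp_i,p_j\rangle$ equals $1$ if $\{i,j\}$ is one of
\[
\{0,1\},\quad\{2,3\},\quad\{3,4\},\quad\{4,5\},\quad\dots
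\]
and equals $0$ otherwise. So multiplication by $t$ is self-adjoint, and the functional $\mu(p)=\langle p,1\rangle$ satisfies $\mu(pq)=\langle p,q\rangle$. We set
\[
\ell_0(x^iy^j)=\mu(t^i)\mu(t^j)\qquad(i+j\leq 2d).
\]

\emph{The kernel.} The products $e_{ij}=p_i(x)p_j(y)$ with $i+j\leq m$ form a basis of $S_m$. The entry $B_{\ell_0}(e_{ij},e_{kl})$ equals $1$ if $(k,l)=(\pi(i),\pi(j))$ and $0$ otherwise. Hence $K_{\ell_0}$ is spanned by the $e_{ij}$ with
\[
i+j\leq d<\pi(i)+\pi(j).
\]
Since $\pi$ increases no index except $0$, one of $i,j$ must be $0$. The image of the other under $\pi$ is then at least $d-1\geq3$, so that index is $d-1$ or $d$. Therefore
\[
K_{\ell_0}=\lspan\bigl(p_{d-1}(x),\ p_d(x),\ p_{d-1}(y),\ p_d(y)\bigr).
\]

\emph{The hyperplane.} For $n\geq0$, let $V_n=\{ap_{d-1}+bp_d\colon a,b\in\C[t]\text{ of degree}\leq n\}$, so that $V_n+tV_n\subset V_{n+1}$. Running the recurrence upwards from $p_{d-1},p_d\in V_0$ gives
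\begin{equation}\label{eq:up}
p_i\in V_{i-d}\qquad(i\geq d).
\end{equation}
Running it downwards gives $p_i\in V_{d-1-i}$ for $3\leq i<d$. It continues with $p_0=tp_3-p_4\in V_{d-3}$, then $p_1=tp_0\in V_{d-2}$, and finally $p_2=tp_1\in V_{d-1}$. In other words,
\begin{equation}\label{eq:down}
p_i\in V_{d-1-\pi(i)}\qquad(0\leq i<d).
\end{equation}

We claim that $K_{\ell_0}S_d$ contains every $e_{ij}$ with $i+j\leq2d$ and $(i,j)\neq(2,2)$. By symmetry we may assume $j\leq i$, and then $j\leq d$. It suffices to show that $p_i\in V_{d-j}$. For $i\geq d$, this follows from \eqref{eq:up} and $i+j\leq2d$. For $i<d$, it follows from \eqref{eq:down} once we know that $j\leq\pi(i)+1$. This inequality holds because $j\leq i\leq\pi(i)$ if $i\neq2$, while $j\leq1$ if $i=2$.

So $K_{\ell_0}S_d$ has codimension at most $1$. It is annihilated by $\ell_0\neq0$, so it is a hyperplane.
\end{proof}

\begin{Exm}
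For $d=4$ and in homogeneous notation, $\ell_0$ takes the value $1$ on the monomials $x^2y^2z^4$, $x^6y^2$, $x^2y^6$ and the value $0$ on all others. The kernel $K_{\ell_0}$ is spanned by
\[
x^3z,\qquad x^4-z^4,\qquad y^3z,\qquad y^4-z^4.
\]
The Hankel matrix is indefinite, since $\ell_0(z^4\cdot z^4)=0$ and $\ell_0(z^4\cdot x^2y^2)=1$.
\end{Exm}

Irreducibility now lets us combine the two examples.

\begin{Thm}\label{Thm:Main}
Let $d\geq4$ and $N=\binom{d+2}{2}$. The variety $X_{-4}$ of Hankel matrices of corank at least $4$ is irreducible of codimension $10$ and degree $\prod_{\alpha=0}^{3}\binom{N+\alpha}{4-\alpha}/\binom{2\alpha+1}{\alpha}$. It is the Zariski closure of the union of the extreme rays of $\Sigma_{2d}^\vee$.
\end{Thm}

\begin{proof}
The first statement is Proposition \ref{Prop:Variety} together with Theorem \ref{Thm:Classical}(a). All extreme rays lie in $X_{-4}$ by Proposition \ref{Prop:Extreme}(b). It remains to show that they are dense.

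Let $\Omega\subset X_{-4}$ be the set of all $\ell$ of corank $4$ such that $K_\ell S_d$ is a hyperplane. Over $X_{-4}\setminus X_{-5}$, the kernels $K_\ell$ form a vector bundle. The multiplication map $K_\ell\otimes S_d\to S_{2d}$ has rank at most $N_{2d}-1$ there, because $\ell$ annihilates its image, and $\Omega$ is the locus where this rank is attained. So $\Omega$ is Zariski open, and it is non-empty by Lemma \ref{Lem:Hyperplane}.

Let $U$ be a Euclidean neighborhood of $\ell_+$ in $X_{-4}(\R)$ on which $B_\ell$ still has $N-4$ positive eigenvalues. The other four eigenvalues are zero, so $U\subset\Sigma_{2d}^\vee$. By Lemma \ref{Lem:Positive}, $\ell_+$ is a smooth real point of $X_{-4}$. The implicit function theorem then gives holomorphic coordinates on $X_{-4}$ near $\ell_+$ in which the real points are those with real coordinates. A polynomial that vanishes on $U$ thus vanishes on a complex neighborhood of $\ell_+$ in $X_{-4}$, and by irreducibility on all of $X_{-4}$. So $U$ is Zariski dense.

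It follows that $X_{-4}$ is the union of the Zariski closure of $U\cap\Omega$ and the proper closed subset $X_{-4}\setminus\Omega$. By irreducibility again, $U\cap\Omega$ is Zariski dense. Each of its points spans an extreme ray by Proposition \ref{Prop:Extreme}(a).
\end{proof}

\begin{Rem}
Unlike the construction in \cite{BS}, this argument does not single out a particular extreme ray of corank $4$. It shows that such rays come arbitrarily close to $\ell_+$: outside a proper subvariety, every real point of $X_{-4}$ near $\ell_+$ spans one.
\end{Rem}

\end{document}
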